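\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\bbL}{\mathbb L}
\newcommand{\one}{\mathbf 1}\newcommand{\rmd}{\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\sfb}{\mathsf b}\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}\newtheorem{corollary}{Corollary}\newtheorem{remark}{Remark}

\title{Convergence and failure of the Picard iteration\\ for optimal stopping boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The free-boundary equation of an optimal stopping problem is often solved by a Picard iteration whose convergence has only been observed numerically. We prove that, if an arbitrarily short final piece of the integral is dropped, the iteration converges geometrically from every admissible initial guess, and that its limit tends to the optimal boundary as the piece shrinks. The result covers Ornstein--Uhlenbeck bridges, non-Gaussian bridges with decreasing drift, and the American put. Without truncation the statement is false: for every Ornstein--Uhlenbeck bridge, convergence fails for some continuous guesses arbitrarily close to the boundary. It is recovered for errors that are small in a H\"older norm of order $\nu\in(1/2,1)$, with the optimal rate $k^{-2\nu}$.
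\end{abstract}

\section{Introduction}

Finite-horizon Optimal Stopping Problems (OSPs) rarely have explicit solutions, the Brownian Bridge (BB) of \cite{Shepp} being a notable exception. What is usually available is a non-linear Volterra equation for the Optimal Stopping Boundary (OSB). \cite{Kim} derived such an equation for the American put, and \cite{Peskir} proved that it determines the OSB. \cite{OUB} obtained the corresponding result for the Ornstein--Uhlenbeck Bridge (OUB), and \cite{GMB} extended it to Gauss--Markov bridges. In all these cases, knowing the OSB amounts to being able to solve the equation.

A popular way to do so is to insert a guess in one side of the equation and read a new guess from the other. This Picard iteration is used by \cite{CS}, \cite{DM}, \cite{DK}, \cite{OUB,GMB}, and \cite{DLG}, and rearranged versions of it underlie the option pricers of \cite{KJK} and \cite{ALO}. As \citet[Section 6]{OUB} point out, the evidence for its convergence is numerical. The closest rigorous results we know concern other schemes. \cite{BG} solve a time-discretized equation by a procedure that ends in finitely many steps, and \cite{CC} iterate an integro-differential equation specific to the put.

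The obstacle is the smooth-fit condition. It makes the derivative of the Picard map at the OSB equal to $I-A$, where $A$ is a Volterra operator resembling a half-integral. Errors of short duration are therefore barely damped. The map is not monotone either, since raising a guess at later times lowers its image at earlier ones.

In this paper we prove three results.
\begin{enumerate}
\item Cut the integral at any time $S$ before the horizon, and keep the iterates above the usual a priori lower bound for the OSB. Then the iteration converges geometrically from every bounded measurable guess, and its limit increases to the OSB as $S$ approaches the horizon (Theorem \ref{th:global}). This holds for a class of time-inhomogeneous OSPs that includes all OUBs and the American put, and no regularity of the OSB is assumed. The cut is already present in the algorithm of \cite{OUB}, who omit the last addend of their Riemann sum because it is undefined. We show that it breaks smooth fit, and that this forces convergence.
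\item For an OUB without the cut, the iteration converges if the initial error is small in a H\"older norm of order $\nu\in(1/2,1)$. The rate is $k^{-2\nu}$ and cannot be improved. The constant guess of \cite{OUB} works when the mean reversion is weak or the horizon is near (Theorem \ref{th:local}).
\item For every OUB, and for the BB, there are continuous guesses arbitrarily close to the OSB from which the untruncated iteration does not converge to it (Theorem \ref{th:fail}).
\end{enumerate}

Several ingredients are borrowed. As in \cite{Peskir}, we study a candidate value function on the stopping side of its own boundary. Lipschitz bounds come from trading time shifts for space shifts, in the spirit of \cite{DS}. The linear analysis relies on Ritt operators, and was suggested by the fact that the identity minus a fractional integral of order less than one is such an operator \citep{Lyubich01}.

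Section \ref{sec:form} sets up the problem, and Section \ref{sec:cut} treats the truncated iteration. Section \ref{sec:reform} rewrites the untruncated iteration in logarithmic time. Its local convergence is proved in Section \ref{sec:local}, and the counterexample is built in Section \ref{sec:fail}. Section \ref{sec:num} deals with the discretized algorithm, and Section \ref{sec:concl} concludes.

\section{Formulation of the problem}\label{sec:form}

Let $X$ have continuous paths on $[0,1]$ and solve $\rmd X_t=\mu(t,X_t)\,\rmd t+\rmd B_t$ on $[0,1)$. For $r\ge0$, a gain function $G$, and a terminal gain $g\ge G(1,\cdot)$, consider the OSP
\[
V(t,x):=\sup_{t\le\tau\le1}\E_{t,x}\big[e^{-r(\tau-t)}\big(G(\tau,X_\tau)\one(\tau<1)+g(X_1)\one(\tau=1)\big)\big],
\]
with OSB $b(t):=\inf\{x:V(t,x)=G(t,x)\}$. Put $\bbL:=\partial_t+\mu\partial_x+\frac12\partial_{xx}-r$ and
\[
h:=-\bbL G,\qquad \ell(t):=\inf\{x:h(t,x)\ge0\},\qquad F(t,x):=\E_{t,x}[e^{-r(1-t)}g(X_1)].
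\]
It is never optimal to stop where $h<0$, so $\ell\le b$. For a Borel curve $\beta$ and $t\le S\le1$, define
\[
W_S^\beta(t,x):=F(t,x)+\int_t^Se^{-r(u-t)}\E_{t,x}\big[h(u,X_u)\one(X_u\ge\beta(u))\big]\,\rmd u.
\]
The free-boundary equation is $G(t,b(t))=W_1^b(t,b(t))$, and its Picard iteration is
\begin{equation}\label{eq:picard}
G(t,\beta_{k+1}(t))=W_1^{\beta_k}(t,\beta_k(t)).
\end{equation}
For $S<1$, the \emph{truncated iteration} is $\beta_{k+1}=\cT_S\beta_k$, where
\begin{equation}\label{eq:TS}
\cT_S\beta(t):=\max\big\{\ell(t),\ G(t,\cdot)^{-1}\big(W_S^\beta(t,\beta(t))\big)\big\},\qquad t\in[0,S].
\end{equation}
Both iterations commute with increasing changes of the space variable and with deterministic time changes. The unit volatility and horizon are thus normalizations. We assume the following.
\begin{itemize}
\item[(A1)] $\mu$, $G$, and $F$ are smooth on $[0,1)\times\R$. On each $[0,S]\times\R$ with $S<1$, $\partial_x\mu$ is bounded and $|h|+|G|+|F|\le Ce^{C|x|}$. Under each $\mathbb P_{t,x}$, the variables $g(X_1)$ and $\int_t^1|h(u,X_u)|\,\rmd u$ are integrable, and $e^{-ru}G(u,X_u)+\int_t^ue^{-rv}h(v,X_v)\,\rmd v$ is a martingale on $[t,1]$.
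\item[(A2)] $0\le\partial_xF<\partial_xG$ and $\partial_xh\ge0$. On each compact subset of $[0,1)\times\R$, $|\partial_th|\le C\partial_xh$.
\item[(A3)] For each $S<1$ there is $R>0$ such that $F(t,-R)>G(t,-R)$, $h(t,R)\ge0$, and $W_S^\ell(t,R)<G(t,R)$ for all $t\le S$.
\end{itemize}
Dynkin's formula gives
\begin{equation}\label{eq:upper}
(W_S^\ell-G)(t,x)=\E_{t,x}\Big[e^{-r(S-t)}(F-G)(S,X_S)+\int_t^Se^{-r(u-t)}h^-(u,X_u)\,\rmd u\Big].
\end{equation}
This is non-increasing in $x$, so $R$ can be enlarged at will. Let $\cK_R$ be the set of Borel functions on $[0,S]$ with $\ell\vee(-R)\le\beta\le R$. For $\beta\in\cK_R$, the map $x\mapsto W_S^\beta(t,x)$ is non-decreasing and $F\le W_S^\beta\le W_S^\ell$. Hence $\cT_S$ is well defined and maps $\cK_R$ into itself.

\begin{remark}[Bridges]
Let $X_1=z$, $r=0$, and $G=g=x$, so that $F=z$ and $h=-\mu$. Suppose that $\mu$ is smooth, that $\E_{t,x}\int_t^1|\mu(u,X_u)|\,\rmd u<\infty$, and that $\partial_x\mu$ lies between two negative constants on each $[0,S]\times\R$. Then (A1)--(A3) hold, because \eqref{eq:upper} tends to $-\infty$ as $x\to\infty$. Gaussianity is not needed. After rescaling, this includes the OUB
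\begin{equation}\label{eq:OUB}
\rmd X_t=-\theta(t)\Big(X_t-\frac z{\cosh(\alpha(1-t))}\Big)\rmd t+\gamma\,\rmd B_t,\qquad\theta(t):=\alpha\coth(\alpha(1-t)),
\end{equation}
where $\alpha=0$ stands for the BB. If $z\ge0$, then $W_S^\beta\ge z\ge\ell$ and the maximum in \eqref{eq:TS} is inactive.
\end{remark}

\begin{remark}[The American put]
Let the asset price be $e^{-\gamma X}$, with unit strike, interest rate $r>0$, and dividend yield $d\ge0$. Then $\mu$ is constant, $G=1-e^{-\gamma x}$, $g=G^+$, $h=r-de^{-\gamma x}$, and $F$ is the European price. As $x\to\infty$, \eqref{eq:upper} tends to $e^{-r(S-t)}(e^{-r(1-S)}-1)<0$, and (A1)--(A3) follow. Here \eqref{eq:picard} iterates the equation of \cite{Kim}. The maximum in \eqref{eq:TS} is inactive if $d\le r$.
\end{remark}

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{Solution of the truncated problem: a direct approach}\label{sec:cut}

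Fix $S<1$ and $R$ as in (A3), and put $\varphi:=(F-G)(S,\cdot)$, so that $\varphi'<0$. The density of $X_u$ under $\mathbb P_{t,x}$ satisfies
\begin{equation}\label{eq:density}
p(t,x;u,y)\le C(u-t)^{-1/2},\qquad t<u\le S.
\end{equation}
Indeed, given the bridge part of $B$ on $[t,u]$, the variable $X_u$ is an increasing function of $B_u-B_t$ with derivative at least $\exp(-\sup|\partial_x\mu|)$.

We first construct the function that will turn out to be $W_S^\beta-G$ at the fixed point.

\begin{proposition}[A two-phase problem]\label{pr:exist}
There is a Borel function $\chi$ on $[0,S]\times\R$ such that
\[
U(t,x):=(F-G)(t,x)+\int_t^Se^{-r(u-t)}\E_{t,x}\big[(h^+(1-\chi))(u,X_u)\big]\,\rmd u
\]
satisfies $\one(U>0)\le\chi\le\one(U\ge0)$. The functions $U$ and $\partial_xU$ are continuous on $[0,S]\times\R$.
\end{proposition}

\begin{proof}
Denote by $U^\chi$ the right-hand side, for $\chi$ in the convex, weak$^*$ compact set $\{0\le\chi\le1\}\subset L^\infty$. The source is locally bounded, so the local $W^{1,2}_p$ estimates make $U^\chi$ and $\partial_xU^\chi$ continuous up to $t=S$ \citep[Chapter IV]{LSU}.

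Since $X_u$ has a density, $\chi\mapsto U^\chi(t,x)$ is weak$^*$ continuous for each $(t,x)$. By Fatou's lemma, the correspondence
\[
\chi\mapsto\{\chi':\one(U^\chi>0)\le\chi'\le\one(U^\chi\ge0)\}
\]
has a closed graph. Its values are non-empty and convex, so it has a fixed point \citep{Glicksberg}. Modifying $\chi$ on a null set makes the inequalities hold everywhere.
\end{proof}

Put $f:=h^+\chi-h^-$. Then $U(S,\cdot)=\varphi$, and $e^{-ru}U(u,X_u)-\int_t^ue^{-rv}f(v,X_v)\,\rmd v$ is a martingale. We call $U$ a solution with cut $S$.

\begin{lemma}[Comparison]\label{lm:comp}
Let $U,U'$ be solutions with cuts $S,S'$. Let $X,X'$ start from $(t,x),(t',x')$ and be driven by the same Brownian increments. Put $D_v:=U'(t'+v,X'_{t'+v})-U(t+v,X_{t+v})$, and let $\sigma\le(S-t)\wedge(S'-t')$ be a stopping time. If $h(t'+v,X'_{t'+v})\ge h(t+v,X_{t+v})$ for $v\le\sigma$ and $D_\sigma\le0$, then $D_0\le0$.
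\end{lemma}

\begin{proof}
While $D_v>0$ we have $\chi'\ge\chi$ along the paths, and hence $f'\ge f$. If $D_0>0$, then $e^{-rv}D_v$, stopped at its first zero, is a submartingale that vanishes by time $\sigma$. This is impossible.
\end{proof}

\begin{proposition}[Existence and Lipschitz continuity of the truncated boundary]\label{pr:lip}
$U$ is non-increasing in $x$. The function $b_S:=\ell\vee b^\circ$, where $b^\circ(t):=\inf\{x:U(t,x)\le0\}$, is Lipschitz continuous and belongs to $\cK_R$.
\end{proposition}

\begin{proof}
Monotonicity follows from Lemma \ref{lm:comp} with $t'=t$, $x'>x$, and $\sigma=S-t$. By (A3), $U>0$ and $f=h$ for $x\le-R$, whereas $U<0$ and $f=0$ for $x\ge R$. Thus $|b^\circ|<R$, and $U$ is smooth on $\{|x|>R\}$ up to $t=S$. There, $-\partial_xU$ is non-negative, is positive at $t=S$, and satisfies $(\bbL+\partial_x\mu)(-\partial_xU)\le0$. The strong maximum principle gives
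\begin{equation}\label{eq:strip}
\partial_xU\le-c\quad\text{and}\quad|\partial_tU|\le C\qquad\text{for }R+\tfrac12\le|x|\le R+\tfrac32.
\end{equation}

Take $|x|\le R$ and $t,t'\in[0,S]$ with $\eps:=|t-t'|$ small. Start $X$ from $(t,x)$ and $X'$ from $(t',x+L\eps)$. Let $\sigma$ be the first $v$ such that $|X_{t+v}|=R+1$ or $(t\vee t')+v=S$. Up to $\sigma$, the gap $Z_v:=X'_{t'+v}-X_{t+v}$ satisfies $|\dot Z_v|\le C(|Z_v|+\eps)$. For large $L$, therefore, $cL\eps\le Z_v\le CL\eps$, with $c,C$ independent of $L$.

If $L$ is large and $\eps$ is small, (A2) orders the values of $h$ as Lemma \ref{lm:comp} requires. Moreover, $D_\sigma\le C\eps-cL\eps\le0$. For a lateral exit this follows from \eqref{eq:strip}. For a terminal exit it follows from $\varphi'<0$ and the locally uniform bound $|U(u,y)-\varphi(y)|\le C(S-u)$. Hence
\[
U(t',x+L|t-t'|)\le U(t,x),
\]
and $b^\circ$ is Lipschitz. Finally, (A2) gives $h(t',x+C|t-t'|)\ge h(t,x)$ for $|x|\le R$ and $t'$ near $t$, so $\ell\vee(-R)$ is Lipschitz too.
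\end{proof}

The next result is where the cut acts. In the untruncated problem, $V-G$ vanishes above the boundary. Here $U$ inherits negative terminal values.

\begin{proposition}[Failure of smooth fit]\label{pr:hopf}
$U=W_S^{b_S}-G$, and there is $c>0$ such that, for all $t\le S$,
\[
U(t,x)\le-c\,(x-b_S(t))\ \text{ if }b_S(t)\le x\le R,\qquad U(t,x)\ge c\,(b_S(t)-x)\ \text{ if }\ell(t)\vee(-R)\le x<b_S(t).
\]
\end{proposition}

\begin{proof}
Let $a:=2R+1$ and $Z_u:=X_u-b_S(u)$. While $Z\in(0,a)$, it is a Brownian motion with a drift bounded by some $M>0$. Choose $\psi\in C^2[0,a]$, positive on $(0,a)$, equal to $e^{2My}-1$ near $0$ and to $e^{2M(a-y)}-1$ near $a$. Then $\frac12\psi''-M|\psi'|\ge-C\psi$. Let $\sigma$ be the exit time of $Z$ from $(0,a)$. If $Z_t=y$, It\^o's formula yields
\[
\E[\psi(Z_S);\sigma>S]\ge c\,\psi(y).
\]
Above $b_S$ we have $U\le0$ and $f\ge0$. Also, $\varphi(b_S(S)+y)\le-c\,\psi(y)$ on $[0,a]$. Therefore
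\[
U(t,b_S(t)+y)\le e^{-r}\,\E[\varphi(X_S);\sigma>S]\le-c\,\psi(y),
\]
which proves the first inequality.

In the range of the second inequality, $b_S(t)=b^\circ(t)$. Then $U(t,b_S(t))=0$, and the first inequality gives $\partial_xU(t,b_S(t))\le-c$. The claim follows because $\partial_xU$ is non-positive and uniformly continuous on $[0,S]\times[-R,R]$.

It follows that $\chi=0$ above $b_S$, and that $\chi=1$ below $b_S$ wherever $h>0$. So $h^+(1-\chi)=h\one(x\ge b_S)$ almost everywhere, that is, $U=W_S^{b_S}-G$.
\end{proof}

We can now prove global convergence. Write $\|\beta\|_{(\lambda)}:=\sup_{t\le S}e^{-\lambda(S-t)}|\beta(t)|$, a norm equivalent to the uniform one.

\begin{theorem}[Global convergence of the truncated iteration]\label{th:global}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] For every $S<1$ and every $R$ as in (A3), there are $\lambda>0$ and $\varrho\in(0,1)$ such that
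\[
\|\cT_S\beta-b_S\|_{(\lambda)}\le\varrho\,\|\beta-b_S\|_{(\lambda)}\qquad\text{for all }\beta\in\cK_R.
\]
Thus $b_S$ is the only bounded Borel fixed point of $\cT_S$. The iterates of every bounded Borel $\beta_0\ge\ell$ converge to it uniformly, at a geometric rate.
\item[(ii)] As $S\uparrow1$, $b_S(t)\uparrow b(t)$ for every $t<1$. The convergence is locally uniform if $b$ is finite and continuous. Moreover,
\begin{equation}\label{eq:bias}
0\le V(t,x)-W_S^{b_S}(t,x)\le M_S(t,x):=\E_{t,x}\int_S^1e^{-r(u-t)}h^+(u,X_u)\,\rmd u.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $\ell(t)\vee(-R)\le x\le R$, put $y:=G(t,\cdot)^{-1}(W_S^{b_S}(t,x))$, so that $G(t,y)-G(t,x)=U(t,x)$.

Suppose that $x\ge b_S(t)$. Proposition \ref{pr:hopf} gives $y\le x-c(x-b_S(t))$. Also $\ell(t)\vee y\ge b_S(t)$, because either $b_S(t)=\ell(t)$, or $W_S^{b_S}(t,x)\ge W_S^{b_S}(t,b_S(t))=G(t,b_S(t))$. If instead $x<b_S(t)$, the same reasoning gives $x+c(b_S(t)-x)\le y\le b_S(t)$. In both cases, for some $c\in(0,1)$,
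\begin{equation}\label{eq:scalar}
|\ell(t)\vee y-b_S(t)|\le(1-c)\,|x-b_S(t)|.
\end{equation}
Take $x=\beta(t)$, and bound $W_S^\beta-W_S^{b_S}$ by means of \eqref{eq:density}. We obtain
\begin{equation}\label{eq:volterra}
|\cT_S\beta(t)-b_S(t)|\le(1-c)|\beta(t)-b_S(t)|+C\int_t^S\frac{|\beta(u)-b_S(u)|}{\sqrt{u-t}}\,\rmd u.
\end{equation}
Hence $\varrho=1-c+C\sqrt{\pi/\lambda}$ works, and it is less than $1$ for large $\lambda$.

(ii) Let $\sigma$ be the minimum of $S$ and the first time that $U(u,X_u)=0$. If $U(t,x)\le0$, then $W_S^{b_S}\le G\le V$ at $(t,x)$. If $U(t,x)>0$, then $\chi=1$ until $\sigma$, so the discounted process $W_S^{b_S}(u,X_u)$ is a martingale until $\sigma$. The rule that stops at $\sigma$ if $\sigma<S$, and at $1$ otherwise, earns exactly $W_S^{b_S}(t,x)$. This proves the lower bound.

For the upper bound, define $\wt W:=W_S^{b_S}+M_S$ for $t\le S$, and $\wt W:=W_1^\ell$ for $t\ge S$. The discounted process $\wt W(u,X_u)$ is a supermartingale with terminal value $e^{-r}g(X_1)$, so it suffices to check that $\wt W\ge G$. For $t\ge S$,
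\[
(\wt W-G)(t,x)=\E_{t,x}\Big[e^{-r(1-t)}\big(g(X_1)-G(1,X_1)\big)+\int_t^1e^{-r(u-t)}h^-(u,X_u)\,\rmd u\Big]\ge0.
\]
For $t<S$ we have $\wt W-G=U+M_S$, which is non-negative if $U(t,x)\ge0$. If $U(t,x)<0$, then $f=-h^-\le0$ until $\sigma$. The discounted process $U+M_S$ is then a supermartingale until $\sigma$, at which time it is non-negative. This proves \eqref{eq:bias}.

By Lemma \ref{lm:comp}, $U$ increases with $S$, and by \eqref{eq:bias} its limit is $V-G$. Thus $x<b(t)$ if $U(t,x)>0$ for some $S$, or else $x=b(t)$; and if $x<b(t)$, then $U(t,x)>0$ for $S$ near $1$. Since $\ell\le b$, we get $b_S\uparrow b$. Dini's theorem gives the local uniformity.
\end{proof}

The bound in \eqref{eq:bias} is at most $r(1-S)$ for the put, and is $O(\sqrt{1-S})$ at each fixed $(t,x)$ for an OUB. Part (i) also justifies stopping the algorithm when two consecutive iterates are close, since $\|\beta-b_S\|_{(\lambda)}\le(1-\varrho)^{-1}\|\cT_S\beta-\beta\|_{(\lambda)}$.

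\section{Reformulation of the untruncated problem}\label{sec:reform}

In Sections \ref{sec:reform}--\ref{sec:fail}, $X$ is the OUB \eqref{eq:OUB}, the gain is the identity, and we study \eqref{eq:picard}. We use two known facts \citep{OUB,Shepp}: the first passage time above $b$ is optimal, and $V=W_1^b$.

Set $s:=\ln\theta(t)\in[s_0,\infty)$ and
\begin{gather*}
n(s):=(1-\alpha^2e^{-2s})^{-1/2}=\cosh(\alpha(1-t)),\qquad\rho(s):=\gamma e^{-s/2}n(s),\\
l(s):=-z\alpha^2\gamma^{-1}e^{-3s/2},\qquad\vartheta(s):=\alpha^2e^{-2s}+|l(s)|.
\end{gather*}
Since $\theta\,\rmd t=n^2\rmd s$, the substitution $X_t=zn(s)+\rho(s)Y_s$ turns $X$ into the solution of $\rmd Y_s=-\frac12Y_s\,\rmd s+\rmd B_s$. It turns the drift of $X$ into $\rho n^2(l-Y)\,\rmd s$. Hence $V-G=\rho\wt V$, where
\[
\wt V(s,y):=\sup_\sigma\E_y\int_0^\sigma q(s,\tau)\big(l(s+\tau)-Y_\tau\big)\,\rmd\tau,\qquad q(s,\tau):=e^{-\tau/2}\,\frac{n(s+\tau)^3}{n(s)}.
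\]
Let $\sfb(s)$ be the OSB in these coordinates, and put $v(s,x):=\wt V(s,\sfb(s)+x)$. For the BB, $\sfb$ is Shepp's constant $\sfb_*\approx0.8399$. It solves $(1-\sfb_*^2)\Phi(\sfb_*)=\sfb_*\phi(\sfb_*)$, where $\Phi$ and $\phi$ are the standard normal distribution and density functions.

\begin{proposition}[The boundary in logarithmic time]\label{pr:log}
The function $\sfb$ is Lipschitz, $|\sfb'|+|\sfb-\sfb_*|\le C\vartheta$, and $\inf(\sfb-l)>0$. The function $v$ vanishes for $x\ge0$, and $|\partial_sv|+|\partial_xv|\le Cx^-$ for bounded $x$.
\end{proposition}

\begin{proof}
Write $Y_\tau=ye^{-\tau/2}+Y_\tau^0$ and $m_\sigma:=\E[\sigma\wedge1]$. It\^o's formula gives $\E(Y^0_{\sigma\wedge\tau})^2\le m_\sigma$ for $\tau\le1$. Using $|y|\le1+y^2$ on $[0,1]$ and the Markov property at time $1$, we get
\[
\E\int_0^\sigma e^{-\tau/2}(1+|Y_\tau^0|)\,\rmd\tau\le Cm_\sigma.
\]
The payoff of $\sigma$ is $P_\sigma(s)-yQ_\sigma(s)$, where $P_\sigma:=\E\int_0^\sigma q\,(l-Y^0)\,\rmd\tau$ and $Q_\sigma:=\E\int_0^\sigma q\,e^{-\tau/2}\rmd\tau$. Therefore
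\[
|P_\sigma|\le Cm_\sigma,\qquad cm_\sigma\le Q_\sigma\le Cm_\sigma,\qquad|P_\sigma'|+|Q_\sigma'|\le C\vartheta\,m_\sigma.
\]
We have the index formula $\sfb=\sup_{m_\sigma>0}P_\sigma/Q_\sigma$ (compare \citealp{Karatzas}). Each ratio has derivative at most $C\vartheta$ in modulus, and tends to its BB counterpart as $s\to\infty$. This proves the estimates on $\sfb$.

Starting from $y=l(s)$, the exit time from $(y-2\eps,y+\eps)$ earns $\frac23n(s)^2\eps^3+o(\eps^3)$, by Brownian scaling. So $\sfb>l$. The infimum of $\sfb-l$ is positive because $\sfb-l\to\sfb_*$.

Below the boundary, $\sfb-Y$ is a Brownian motion whose drift is bounded above. The optimal time from $\sfb(s)+x$ therefore has $m_\sigma\le Cx^-$. To compare $\wt V$ at two nearby points, use at both the optimal time of the point with the larger value. The bounds on $P_\sigma,Q_\sigma$ and their derivatives then give the claim on $v$.
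\end{proof}

Represent a curve $\beta$ by its normalized error $\delta(s):=(\beta(t)-b(t))/\rho(s)$. Let $p_\tau$ be the transition density of $Y$, and define
\begin{gather*}
K(s,\tau;x,y):=q(s,\tau)\big(\sfb(s+\tau)+y-l(s+\tau)\big)\,p_\tau\big(\sfb(s)+x,\sfb(s+\tau)+y\big),\\
\Pi_\delta(s,x):=\int_0^\infty\!\!\int_0^{\delta(s+\tau)}K(s,\tau;x,y)\,\rmd y\,\rmd\tau,\qquad\Psi_\delta(s,x):=x+v(s,x)-\Pi_\delta(s,x).
\end{gather*}
Subtracting $W_1^b=V$ from $W_1^\beta$ shows that \eqref{eq:picard} reads
\[
\delta_{k+1}=\cT\delta_k,\qquad\cT\delta(s):=\Psi_\delta(s,\delta(s)).
\]
The value $\cT\delta(s)$ depends only on $\delta$ on $[s,\infty)$, so the iteration can be restricted to any such half-line. We split
\[
\cT=I-A+\cN,\qquad A\delta(s):=\int_0^\infty K(s,\tau;0,0)\,\delta(s+\tau)\,\rmd\tau.
\]
From now on $\|\cdot\|$ is the uniform norm, $[\cdot]_\nu$ is the $\nu$-H\"older seminorm in $s$, and $\|\cdot\|_\nu:=\|\cdot\|+[\cdot]_\nu$. Thus $\|\cdot\|_1$ is the Lipschitz norm.

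\begin{proposition}[The non-linear remainder]\label{pr:rem}
Fix $d_0$. For $\|\delta\|,\|\delta'\|\le d\le d_0$, $|x|\le d_0$, and $\nu\in(0,1]$,
\[
|\Pi_\delta|+|\partial_x\Pi_\delta|\le Cd,\qquad\|\cN\delta-\cN\delta'\|\le Cd\,\|\delta-\delta'\|,\qquad[\cN\delta]_\nu\le C\big(d\,[\delta]_\nu+d^{2-\nu}\big).
\]
Moreover, $A$ is bounded for the norms $\|\cdot\|$ and $\|\cdot\|_1$.
\end{proposition}

\begin{proof}
Put $\bar\tau:=1-e^{-\tau}$. The density in $K$ is a centered Gaussian one with variance $\bar\tau$, evaluated at $y-x+O(\bar\tau)$. Hence, for bounded $x$ and $y$,
\begin{equation}\label{eq:K}
\begin{gathered}
|K|\le Ce^{-\tau/2}\,\bar\tau^{-1/2}e^{-(x-y)^2/(4\bar\tau)},\\
|\partial_sK|+|\partial_xK|+|\partial_yK|\le Ce^{-\tau/2}\big(\bar\tau^{-1/2}+|x-y|\,\bar\tau^{-3/2}e^{-(x-y)^2/(4\bar\tau)}\big).
\end{gathered}
\end{equation}
The $\tau$-integrals of both right-hand sides are bounded uniformly in $x$ and $y$. This gives the claims on $\Pi_\delta$ and $A$. Using the first line for $\tau\le d^2$ and the second for $\tau>d^2$, we also get
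\begin{equation}\label{eq:K2}
\int_0^\infty\sup_{|x|,|y|\le d}|K(s,\tau;x,y)-K(s,\tau;0,0)|\,\rmd\tau\le Cd.
\end{equation}
Now $\cN\delta(s)=N(s,\delta(s+\cdot))$, where
\[
N(s,f):=v(s,f(0))-\int_0^\infty\!\!\int_0^{f(\tau)}\big(K(s,\tau;f(0),y)-K(s,\tau;0,0)\big)\,\rmd y\,\rmd\tau.
\]
By Proposition \ref{pr:log}, \eqref{eq:K}, and \eqref{eq:K2}, $N$ is Lipschitz in each argument, with constant $Cd$, on $\{\|f\|\le d\}$. Since $N(s,0)=0$, also $|N|\le Cd^2$. Hence
\[
|\cN\delta(s)-\cN\delta(s')|\le Cd\,[\delta]_\nu|s-s'|^\nu+C\min\{d^2,\,d|s-s'|\},
\]
and the minimum is at most $d^{2-\nu}|s-s'|^\nu$.
\end{proof}

\section{Local convergence of the untruncated iteration}\label{sec:local}

We rely on two classical results. The first is Ritt's criterion \citep{Lyubich99,NZ}. If a bounded operator $P$ on a complex Banach space satisfies $\|(w-P)^{-1}\|\le C/|w-1|$ for $|w|>1$, then $\|P^k\|$ and $k\|P^k(I-P)\|$ are bounded in terms of $C$.

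The second is the Paley--Wiener theorem \citep[Chapter 2]{GLS}. If $a\in L^1(\R_+)$ and its Laplace transform omits the value $1$ on $\{\operatorname{Re}\lambda\ge0\}$, then $f\mapsto f-\int_0^\infty a(\tau)f(\cdot+\tau)\,\rmd\tau$ is invertible on $L^\infty$ of a half-line.

\begin{proposition}[Decay of the linearized iteration]\label{pr:lin}
For $\nu\in(0,1)$ and $k\ge0$,
\[
\|(I-A)^kf\|_\nu\le C\|f\|_\nu,\qquad\|(I-A)^kf\|\le C(1+k)^{-2\nu}\|f\|_\nu.
\]
\end{proposition}

\begin{proof}
We first compare $A$ with a half-integral. Its kernel has the form $a(s,s')/\sqrt{\pi(s'-s)}$, with $|a|+|\nabla a|\le Ce^{-(s'-s)/3}$. Indeed, the Gaussian exponent is $-\omega^2/(2\bar\tau)$, where $\omega=\sfb(s')-e^{-\tau/2}\sfb(s)$ is Lipschitz and $O(\bar\tau)$. The diagonal $\kappa(s):=a(s,s)=n^2(\sfb-l)/\sqrt2$ is Lipschitz, bounded, and bounded away from zero.

Make the bi-Lipschitz time change $\xi=\int^s\kappa^2$. The kernel becomes $\wt a(\xi,\xi')/\sqrt{\pi(\xi'-\xi)}$, where
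\[
\wt a(\xi,\xi')=\frac{a(s,s')}{\kappa(s')^2}\Big(\frac{\xi'-\xi}{s'-s}\Big)^{1/2},\qquad\wt a(\xi,\xi)=1,\qquad|\wt a|+|\nabla\wt a|\le Ce^{-c(\xi'-\xi)}.
\]
Let $J$ have kernel $e^{-\tau}/\sqrt{\pi\tau}$, where now $\tau=\xi'-\xi$. Then $J^2=(1-\partial_\xi)^{-1}$ is an isomorphism from $L^\infty$ onto the bounded Lipschitz functions. The kernel of $A-J$ vanishes on the diagonal, so
\begin{equation}\label{eq:AJ}
A=J+J^2E,
\end{equation}
where $E:=(1-\partial_\xi)(A-J)$ has a kernel bounded by $C\tau^{-1/2}e^{-c\tau}$. Let $A_\infty$ and $E_\infty$ be the corresponding convolution operators for the BB. By Proposition \ref{pr:log}, they differ from $A$ and $E$ by at most $C\vartheta(s_1)$ in operator norm on $\{s\ge s_1\}$.

Next we locate the spectrum. By Mehler's formula, $p_\tau(\sfb_*,\sfb_*)$ is a combination of the functions $e^{-j\tau/2}$, $j\ge0$, with non-negative coefficients. The Laplace transform of the kernel of $A_\infty$ is thus
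\[
\hat a(\lambda)=\sum_j\frac{w_j}{\lambda+\lambda_j},\qquad w_j\ge0,\quad\lambda_j>0.
\]
For $\operatorname{Re}\lambda\ge0$, it has positive real part and lies in the closed disc with diameter $[0,\hat a(0)]$. Moreover,
\[
\hat a(0)\le\sfb_*\int_0^\infty\frac{e^{-\tau/2}\,\rmd\tau}{\sqrt{2\pi(1-e^{-\tau})}}=\sfb_*\sqrt{\pi/2}<2.
\]
By the Paley--Wiener theorem, $\zeta-A_\infty$ is invertible on $\Omega:=\{\zeta\ne0:|1-\zeta|\ge1\}$. So is $I+JE_\infty$, whose symbol is $\hat a(\lambda)\sqrt{1+\lambda}$.

The same then holds for $\zeta-A$ and $I+JE$. They are invertible on $\{s\ge s_1\}$ for large $s_1$, by perturbation. On the remaining bounded interval, one solves a Volterra equation of the second kind with an integrably dominated kernel.

We now bound the resolvent for small $\zeta\in\Omega$. Such $\zeta$ satisfy $|\arg\zeta|\ge\pi/3$. The operator $Q_\zeta:=(\zeta-J)^{-1}J$ has kernel
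\[
e^{-\tau}\zeta^{-1}\tau^{-1/2}\,\mathcal E(\sqrt\tau/\zeta),\qquad\mathcal E(w):=\sum_{j\ge0}\frac{w^j}{\Gamma((j+1)/2)}=\pi^{-1/2}+we^{w^2}\operatorname{erfc}(-w).
\]
The asymptotic expansion of $\operatorname{erfc}$ gives $|\mathcal E(w)|\le C/(1+|w|^2)$ for $|\arg w|\ge\pi/3$. Hence $\|Q_\zeta\|\le C$ and $\|(\zeta-J)^{-1}\|=\|I+Q_\zeta\|/|\zeta|\le C/|\zeta|$. Since $Q_\zeta J=\zeta Q_\zeta-J$, equation \eqref{eq:AJ} gives
\[
\zeta-A=(\zeta-J)\,(I+JE-\zeta Q_\zeta E).
\]
Thus $\|(\zeta-A)^{-1}\|\le C/|\zeta|$ for small $\zeta\in\Omega$, and by continuity on all of $\Omega$. Ritt's criterion for $I-A$ yields
\[
\|(I-A)^k\|\le C,\qquad\|(I-A)^kA^2\|\le C(1+k)^{-2}.
\]

Finally, $A^2=J^2(I+EJ)(I+JE)$, and $I+EJ$ is invertible because $I+JE$ is. So $A^2$ is an isomorphism from $L^\infty$ onto the bounded Lipschitz functions, and it commutes with $I-A$. This proves both estimates for $\nu=1$. Real interpolation with $\|(I-A)^k\|\le C$ gives them for $\nu\in(0,1)$.
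\end{proof}

There is a universal $\vartheta_0>0$ with the following property. On any half-line $\{s\ge s_1\}$ with $\vartheta(s_1)\le\vartheta_0$, the constants in Propositions \ref{pr:log}--\ref{pr:lin} do not depend on $\alpha$, $\gamma$, or $z$. Indeed, there $\sfb-l\ge\sfb_*/2$, and the resolvent bounds follow from those of the BB by perturbation alone.

\begin{theorem}[Local convergence and its exact rate]\label{th:local}
Fix an OUB and $\nu\in(1/2,1)$. There are $\eps_0,c,C>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $\|\delta_0\|_\nu\le\eps_0$, then $\|\delta_k\|_\nu\le C\|\delta_0\|_\nu$ and $\|\delta_k\|\le C(1+k)^{-2\nu}\|\delta_0\|_\nu$ for all $k$.
\item[(ii)] For each $k\ge1$, there is $\delta_0$ with $\|\delta_0\|_\nu\le\eps_0$ and $\|\delta_k\|\ge c\,k^{-2\nu}$.
\item[(iii)] There is $\eps_1>0$, depending only on $\nu$, such that if $\alpha^2(1-t_1)^2+|z|\alpha^2(1-t_1)^{3/2}/\gamma\le\eps_1$, then the iterates of $\beta_0\equiv z$ satisfy $|\beta_k(t)-b(t)|\le Ck^{-2\nu}\sqrt{1-t}$ for $t\in[t_1,1)$ and $k\ge1$.
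\end{itemize}
\end{theorem}

\begin{proof}
(i) We have
\[
\delta_k=(I-A)^k\delta_0+\sum_{j<k}(I-A)^{k-1-j}\cN\delta_j.
\]
Suppose that $\|\delta_j\|_\nu\le d$ and $\|\delta_j\|\le d(1+j)^{-2\nu}$ for $j<k$, with $d\le1$. Proposition \ref{pr:rem} gives $\|\cN\delta_j\|_\nu\le Cd^{2-\nu}(1+j)^{-2\nu}$. Since $2\nu>1$,
\[
\sum_{j<k}(1+j)^{-2\nu}\le C,\qquad\sum_{j<k}(k-j)^{-2\nu}(1+j)^{-2\nu}\le C(1+k)^{-2\nu}.
\]
By Proposition \ref{pr:lin}, both $\|\delta_k\|_\nu$ and $(1+k)^{2\nu}\|\delta_k\|$ are at most $C_1(\|\delta_0\|_\nu+d^{2-\nu})$, for some $C_1\ge1$. As $2-\nu>1$, the induction closes with $d=2C_1\|\delta_0\|_\nu$ when $\eps_0$ is small.

(ii) Take $\delta_0(s)=\frac12\eps_0w^{\nu-1}(s_0+w-s)^+$ with $w\le1$. Every $\delta_j$ vanishes on $[s_0+w,\infty)$, so (i) gives $\|\delta_j\|\le Cw^\nu$. Therefore
\[
\|\delta_{j+1}-\delta_j\|\le\|A\delta_j\|+\|\cN\delta_j\|\le C\sqrt w\,\|\delta_j\|.
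\]
Choosing $w$ to be a small multiple of $k^{-2}$ gives $\|\delta_k\|\ge\frac12\|\delta_0\|=\frac14\eps_0w^\nu$.

(iii) For the BB, the iteration maps the constant curve $y=a$ to the constant $H(a)$. This is the value at $a$ of the $C^1$ solution, with at most linear growth, of
\[
\tfrac12(W''-yW'-W)=-y\one(y\ge a).
\]
That solution is a multiple of $\Phi/\phi$ for $y<a$. For $y>a$ it is $y$ plus a multiple of the Mills ratio $M:=(1-\Phi)/\phi$. Matching at $a$ gives
\[
H=\Phi\,\Theta,\qquad\Theta(a):=a+(1-a^2)M(a),\qquad\Theta'(a)=a^2-a(1+a^2)M(a).
\]
The inequalities $a/(1+a^2)\le M(a)\le1/a$ show that $-1\le\Theta'\le0$ and $0<\Theta\le\sqrt{\pi/2}$ on $[0,\infty)$. Hence $H\ge0$ and $-1<H'\le\frac12$ there. Since $H(\sfb_*)=\sfb_*$, we get $H^k(0)\to\sfb_*$.

Let $s_1=\ln\theta(t_1)$. As $\theta(t)\ge1/(1-t)$, the hypothesis gives $\vartheta(s_1)\le\eps_1$. We work on $[s_1,\infty)$, with $\eps_1\le\vartheta_0$. The guess $\beta_0\equiv z$ becomes the curve $y_0=z(1/n-1)e^{s/2}/\gamma$, which has $\|y_0\|_1\le C\eps_1$.

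On bounded curves, the Picard maps of the OUB and the BB differ by $O(\eps_1)$. By Proposition \ref{pr:rem}, they are Lipschitz on bounded sets and map bounded sets of Lipschitz curves to such sets. So the $k$-th iterate satisfies $\|y_k-H^k(0)\|\le C_k\eps_1$ and $[y_k]_1\le C_k$. Interpolating, and using Proposition \ref{pr:log},
\[
\|\delta_k\|_\nu\le|H^k(0)-\sfb_*|+C_k\eps_1^{1-\nu}.
\]
Choose first $k$ and then $\eps_1$ so that (i) applies from step $k$ onwards. Finally, $\rho\le C\sqrt{1-t}$.
\end{proof}

\section{Failure of convergence without truncation}\label{sec:fail}

Raising the OSB at a single instant does not change any integral, so it yields another fixed point of \eqref{eq:picard}. We show that a continuous guess can imitate such a spike forever. The guess is built by inserting thinner and thinner layers below the top of the spike. Each layer is obtained by running the iteration backwards from a small bump.

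Fix a small $\eta>0$. By Propositions \ref{pr:log} and \ref{pr:rem}, the following hold whenever $\|\delta\|\le3\eta$:
\begin{equation}\label{eq:slope}
|\partial_x\Psi_\delta(s,x)-1|\le C\|\delta\|\le\tfrac12\quad\text{for }-\|\delta\|\le x\le1,\qquad\Psi_\delta(s,1)>3\eta.
\end{equation}
In addition, $\frac12\le\partial_x\Psi_\delta\le\frac32$ on $[-3\eta,1]$. Since $\inf(\sfb-l)>0$, we may also assume that $K>0$ for $y\ge-3\eta$. Then $\Psi_\delta$ is non-increasing in $\delta$, and
\begin{equation}\label{eq:lower}
K(s,\tau;x,y)\ge c\,\tau^{-1/2}e^{-C(x-y)^2/\tau}\qquad\text{for }\tau\le1,\quad|x|,|y|\le3\eta.
\end{equation}

Let $(\delta_k)$ be an orbit of $\cT$ made of continuous functions on $[\bar s,\infty)$. Its \emph{probe} is the sequence $x_0:=2\eta$, $x_{k+1}:=\Psi_{\delta_k}(\bar s,x_k)$, which records how a spike at $\bar s$ would evolve. Call the orbit \emph{good} if
\[
\sup_k\|\delta_k\|<3\eta,\qquad\delta_0(\bar s)<2\eta,\qquad\eta<\inf_kx_k\le\sup_kx_k<3\eta,
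\]
and $\|\delta_k\|_\nu\to0$ for some $\nu\in(1/2,1)$. The zero orbit is good. By Theorem \ref{th:local}, a good orbit has $\sum_k\|\delta_k\|<\infty$. Hence the products of the slopes in \eqref{eq:slope} are bounded above and away from zero, uniformly in the number of factors.

\begin{lemma}[Insertion of a layer]\label{lm:layer}
Let $(\delta_k)$ be a good orbit on $[\bar s,\infty)$, and let $d>0$. For every small enough $\eps>0$, there are $\wt s\in[\bar s,\bar s+\eps)$ and a good orbit $(\wt\delta_k)$ on $[\wt s,\infty)$ such that
\[
\wt\delta_0=\delta_0\ \text{ on }[\bar s+\eps,\infty),\qquad\delta_0\le\wt\delta_0<2\eta\ \text{ on }[\wt s,\bar s+\eps],\qquad\wt\delta_0(\wt s)>2\eta-d.
\]
\end{lemma}

\begin{proof}
Constants may depend on the given orbit and on $d$, but not on $\eps$, and $o(1)$ refers to $\eps\to0$. Let $y_{k+1}:=\Psi_{\delta_k}(\bar s,y_k)$, with $y_0$ slightly below $2\eta$. By \eqref{eq:slope}, we can arrange that
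\[
y_0>2\eta-d/2,\qquad y_k>\max\{\eta,\delta_k(\bar s)\},\qquad d':=\inf_k(x_k-y_k)>0.
\]
Put $\mathcal I:=[\bar s,\bar s+\eps]$. Since $\|\delta_k\|\to0$, for small $\eps$ we have $\delta_k<y_k$ on $\mathcal I$ for all $k$. Each $\Psi_{\delta_k}$ is continuous in $s$, and $|\Psi_{\delta_k}(s,x)-x|\le C\|\delta_k\|$ for $0\le x\le1$. Dominated convergence thus gives
\begin{equation}\label{eq:shift}
\sum_k\sup_{s\in\mathcal I}\Big(|\Psi_{\delta_k}(s,x_k)-x_{k+1}|+|\Psi_{\delta_k}(s,y_k)-y_{k+1}|\Big)=o(1).
\end{equation}

We start by running the iteration backwards, below the ceiling $(y_k)$. Let $m:=\lceil\eps^{-4}\rceil$ and $\Lambda(s):=(\bar s+\eps-s)^+$. For $a\in[0,1]$, put $\delta_m^a:=\delta_m+a\Lambda$, which is below $y_m$ for small $\eps$. For $k=m-1,\dots,0$, let $\delta_k^a$ equal $\delta_k$ to the right of $\mathcal I$ and solve
\[
\delta_k^a(s)=\min\big\{y_k,\ \Psi_{\delta_k^a}(s,\cdot)^{-1}\big(\delta_{k+1}^a(s)\big)\big\},\qquad s\in\mathcal I.
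\]
The right-hand side preserves the continuous functions that lie between $\delta_k$ and $y_k$ on $\mathcal I$ and agree with $\delta_k$ at $\bar s+\eps$. By \eqref{eq:K}, it is a contraction with constant $C\sqrt\eps$. So $\delta_k^a$ exists and depends continuously on $a$, and $\delta_k^0=\delta_k$. As long as no $\delta_k^a$ touches $y_k$ on $\mathcal I$, we have $\cT\delta_k^a=\delta_{k+1}^a$.

We claim that the ceiling is touched when $a=1$. Suppose not, and put
\[
D_k:=\delta_k^1-\delta_k\ge0,\qquad f_k(s):=(\Pi_{\delta_k^1}-\Pi_{\delta_k})(s,\delta_k^1(s))\ge0.
\]
By \eqref{eq:slope}, $D_{k+1}+f_k\le(1+C\|\delta_k\|)D_k$. Hence, on $\mathcal I$,
\begin{equation}\label{eq:budget}
D_k\ge c\Lambda\quad(k\le m),\qquad\sum_{k<m}f_k\le CD_0\le C.
\end{equation}
Fix $k<m$. On the left half of $\mathcal I$ we have $D_k\ge c\eps$. By the pigeonhole principle, that half contains a set $Z$ of measure at least $c\eps^2$ on which $\delta_k^1$ varies by at most $\eps$. Pair the first third of $Z$, in measure, with the last third. These pairs $(s,s+\tau)$ have measure at least $c\eps^4$, and satisfy $c\eps^2\le\tau\le\eps$.

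For such a pair, \eqref{eq:lower} gives $K(s,\tau;\delta_k^1(s),y)\ge c\eps^{-1/2}$ for all $y$ in the top portion, of length $c\eps$, of $[\delta_k(s+\tau),\delta_k^1(s+\tau)]$. Therefore $\int_{\mathcal I}f_k\ge c\eps^{9/2}$. Together with \eqref{eq:budget}, this gives $m\le C\eps^{-7/2}$, which is false for small $\eps$.

Let $a$ be the smallest value for which the ceiling is touched, say $\delta_j^a(\wt s)=y_j$. Then $\wt s<\bar s+\eps$. By continuity in $a$, the functions $\wt\delta_k:=\delta_k^a$, $k\le m$, still form an orbit. We extend it to $k>m$ by applying $\cT$.

Put $e_k:=y_k-\wt\delta_k(\wt s)\ge0$. Since $\Psi_{\wt\delta_k}\le\Psi_{\delta_k}$, for $k<m$ we have
\[
e_{k+1}\ge(1-C\|\delta_k\|)\,e_k-|\Psi_{\delta_k}(\wt s,y_k)-y_{k+1}|.
\]
As $e_j=0$, \eqref{eq:shift} gives $e_0=o(1)$. All the assertions on $\wt\delta_0$ follow.

It remains to check that the new orbit is good. We have $\|\wt\delta_m\|_\nu\le\|\delta_m\|_\nu+2\eps^{1-\nu}=o(1)$. By Theorem \ref{th:local},
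\begin{equation}\label{eq:tail}
\sum_{k\ge m}\big(\|\delta_k\|+\|\wt\delta_k\|\big)=o(1),
\end{equation}
and, by interpolation, $\|\wt\delta_k\|_{\nu'}\to0$ for $\nu'\in(1/2,\nu)$. Also $\sup_k\|\wt\delta_k\|<3\eta$.

Let $(\wt x_k)$ be the new probe, located at $\wt s$. For $k<m$, the inserted layer lies below $y_k$ and lasts at most $\eps$. As long as $\wt x_k\ge y_k+d'/2$, the first bound in \eqref{eq:K} thus gives
\[
0\le(\Pi_{\wt\delta_k}-\Pi_{\delta_k})(\wt s,\wt x_k)\le Ce^{-c/\eps}.
\]
Since $me^{-c/\eps}=o(1)$, induction with \eqref{eq:slope} and \eqref{eq:shift} shows that $\max_{k\le m}|\wt x_k-x_k|=o(1)$. After step $m$, both probes move by $o(1)$ in total, by \eqref{eq:tail}. So $\eta<\inf_k\wt x_k\le\sup_k\wt x_k<3\eta$ for small $\eps$.
\end{proof}

\begin{theorem}[Failure for continuous guesses]\label{th:fail}
For every OUB, including the BB, and every $\eps>0$, there are $t_*\in(0,1)$ and a continuous function $\beta_0$, equal to $b$ near the horizon and with $\sup|\beta_0-b|\le\eps$, whose iterates under \eqref{eq:picard} satisfy
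\[
\inf_k\big(\beta_k(t_*)-b(t_*)\big)>0.
\]
\end{theorem}

\begin{proof}
Start from the zero orbit on $[s_0+1,\infty)$ and apply Lemma \ref{lm:layer} repeatedly, with $d_i:=2^{-i}$. We obtain good orbits $(\delta_k^{(i)})$ on $[s_i,\infty)$, with probes $(x_k^{(i)})$ and $\delta_0^{(i)}(s_i)>2\eta-d_i$. Choose the window $\mathcal I_i=[s_i,s_i+\eps_i]$ of the next application so small that $\mathcal I_i\subset\mathcal I_{i-1}$, that $\eps_i\le d_i$, and that $\delta_0^{(i)},\dots,\delta_i^{(i)}$ oscillate by at most $d_i$ on $\mathcal I_i$. The windows shrink to a point $s_*$.

On $[s_*,\infty)$, the functions $\delta_0^{(i)}$ and $\delta_0^{(i+1)}$ differ only within $\mathcal I_i$, where $2\eta-2d_i\le\delta_0^{(i)}\le\delta_0^{(i+1)}<2\eta$. They therefore converge uniformly to a continuous function $\delta_0$ with compact support and $0\le\delta_0\le2\eta$. For $k\le i$, \eqref{eq:slope} gives
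\[
\delta_k^{(i)}(s_*)\ge\delta_k^{(i)}(s_i)-d_i\ge x_k^{(i)}-\big((3/2)^k+1\big)d_i>\eta-\big((3/2)^k+1\big)d_i.
\]
Since $\cT$ is continuous for the uniform norm, letting $i\to\infty$ yields $\cT^k\delta_0(s_*)\ge\eta$ for every $k$. Extend $\delta_0$ by a constant to the left of $s_*$, and put $\beta_0:=b+\rho\delta_0$. As $\eta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{Consequences for the numerical scheme}\label{sec:num}

Take a partition $0=t_0<\dots<t_N=S<1$ with mesh $\Delta$. Replace the integral in $W_S^\beta(t_i,x)$ by its right Riemann sum over $t_{i+1},\dots,t_N$, and call the result $W_{S,\Delta}^\beta(t_i,x)$. Define $\cT_{S,\Delta}$ at the nodes as in \eqref{eq:TS}. For an OUB, and apart from the maximum with $\ell$, this is the update of \citet[Section 6]{OUB}, with $S$ their last node before the horizon.

\begin{corollary}[Mesh-independent convergence]
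Assume (A1)--(A3), and fix $S$ and $R$. There are $C>0$, $\varrho\in(0,1)$, and a function $\omega(\Delta)\to0$ such that, for every sufficiently fine partition and every $\beta_0\in\cK_R$,
\[
\max_i\big|\cT_{S,\Delta}^k\beta_0(t_i)-b_S(t_i)\big|\le C\big(\varrho^k+\omega(\Delta)\big),\qquad k\ge0.
\]
\end{corollary}

\begin{proof}
Let $\beta$ be $b_S$ or $\ell$. For $|x|\le R$, the integrand in $W_S^\beta(t,x)$ is bounded, and it is uniformly continuous in $(t,x,u)$ away from $u=t$. So $|W_{S,\Delta}^\beta-W_S^\beta|\le\omega(\Delta)\to0$ uniformly. For $\beta=\ell$, this and the strict inequality in (A3) show that $\cT_{S,\Delta}$ preserves the bounds defining $\cK_R$.

For $\beta=b_S$, this and \eqref{eq:scalar} give \eqref{eq:volterra} at the nodes, with a right Riemann sum in place of the integral and an extra term $C\omega(\Delta)$. The right Riemann sums of the decreasing function $e^{-\lambda\tau}\tau^{-1/2}$ do not exceed its integral. Each step therefore multiplies the weighted error by at most the factor $\varrho$ of Theorem \ref{th:global}, and adds at most $C\omega(\Delta)$.
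\end{proof}

On a coarse partition the limit need not be accurate, but the algorithm still terminates.

\begin{proposition}[Arbitrary partitions]
For every OUB, every partition, and every initial vector above $\ell$, the iterates of $\cT_{S,\Delta}$ converge.
\end{proposition}

\begin{proof}
We have $z\le W_{S,\Delta}^\beta\le W_{S,\Delta}^\ell$. The Lipschitz constant of $W_{S,\Delta}^\ell(t_i,\cdot)$ is at most
\[
\sum_{j>i}(t_j-t_{j-1})\,\frac{\alpha\cosh(\alpha(1-t_j))}{\sinh(\alpha(1-t_i))}<1,
\]
so the iterates are bounded. They are eventually constant at $t_N$. Suppose that they converge at $t_{i+1},\dots,t_N$. Then the iterates at $t_i$ obey $x_{k+1}=f_k(x_k)$, where the $f_k$ are non-decreasing and converge pointwise to some $f$. The function $f$ is the maximum of $\ell(t_i)$ and a real-analytic function that is bounded below, so its fixed points are isolated.

If $\liminf x_k<\limsup x_k$, pick $x$ strictly between them with $f(x)\ne x$. If $f(x)>x$, then for large $k$, $x_k\ge x$ implies $x_{k+1}\ge x$, which is a contradiction. The case $f(x)<x$ is symmetric.
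\end{proof}

\section{Conclusions}\label{sec:concl}

The convergence of the Picard iteration depends on whether the integral reaches the horizon. With any cut, smooth fit is replaced by a transversal crossing, and the iteration converges geometrically from all admissible guesses, both in continuous time and, up to quadrature error, on fine meshes. Without a cut, for an OUB, it converges near the OSB in H\"older norms of order above $1/2$, only at a polynomial rate, and it can fail for continuous guesses however close they are.

Two questions are not settled here. First, we do not estimate how $\varrho$ and the other constants of Theorem \ref{th:global} depend on $S$, so the mesh must be refined before the cut is removed. Second, the failure in Theorem \ref{th:fail} is exhibited at one instant. We do not know whether the untruncated iterates always converge in measure, or whether the constant guess works for all parameters.

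\end{document}
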